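\documentclass[11pt, a4paper]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}

\title{\textbf{Randers metrics of scalar flag curvature\\ via Cartan's isometry theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

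\begin{abstract}
In this paper, we give a short proof of Feng's local normal form for Randers metrics of scalar flag curvature in dimension $n \ge 3$. The argument follows the classical treatment of Riemannian space forms. Up to an exact $1$-form, such a metric is determined by a skew endomorphism, a vector and a number at a single point, and an explicit family of models attains all values of these data. Neither a Lorentzian lift nor any theorem of conformal geometry is needed. The proof also yields a reduced normal form whose chart is unique up to an orthogonal transformation.
\end{abstract}

\section{Introduction and main results}

Let $a$ be a Riemannian metric and $\beta$ a $1$-form on a smooth $n$-manifold $M$, and put $\alpha(x,y) = \sqrt{a_x(y,y)}$. The \emph{Randers metric} $F = \alpha + \beta$ \cite{Randers} is strongly convex when $|\beta|_a < 1$, that is, when $F(x,y) > 0$ for all $y \neq 0$. It has \emph{scalar flag curvature} if the curvature of a flag depends only on its flagpole. For $\beta = 0$ and $n \ge 3$, such metrics are classified in two familiar steps. Schur's lemma shows that the curvature is determined by its value at one point, and Cartan's theorem then identifies the metric with Riemann's model $|y|/(1 + c|x|^2)$.

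For general $\beta$, the case of constant flag curvature was settled by Bao, Robles and Shen \cite{BRS}, and the case of isotropic $S$-curvature by Cheng and Shen \cite{ChengShen}. Chen and Zhao \cite{ChenZhao} found examples outside the latter class that are not projectively flat, and Shen and Civi \cite{ShenCivi} translated scalar flag curvature into tensor equations for $a$ and $d\beta$. The full classification is a recent theorem of Feng \cite{Feng}. Its proof uses the Lorentzian metric $a - (dt - \beta)^2$, studied in this context by Gibbons, Herdeiro, Warnick and Werner \cite{GHWW}. Feng computes the null-screen curvature of this metric, deduces that its Weyl tensor vanishes, applies the Weyl--Schouten theorem and the classification of conformal Killing fields of Minkowski space, and recovers $F$ by a change of spacelike slice. As noted in \cite[Remark~3.3]{Feng}, the vanishing of the Weyl tensor can also be reached through the work of Inagaki, Javaloyes and Mar\c{c}al \cite{IJM} or of Makhmali and Sagerschnig \cite{MS}.

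Our aim is to show that the two steps of the Riemannian argument, carried out on $M$ itself, already prove the whole theorem.

\begin{theorem}[{Feng \cite[Theorem~1.1]{Feng}}]\label{thm:main}
A smooth, strongly convex Randers metric $F$ on a manifold $M$ of dimension $n \ge 3$ has scalar flag curvature if and only if $M$ is covered by charts of the following kind. On the image $U \subset \RR^n$ of the chart, in Euclidean notation, $F = F_0 + df$ with $f \in C^\infty(U)$ and
\begin{gather}
F_0(x,y) = \frac{\sqrt{D|y|^2 + \ip{w}{y}^2} + \ip{w}{y}}{D}, \qquad D = v^2 - |w|^2, \label{eq:F0} \\
v = a_0 + \ip{b}{x} + c|x|^2, \qquad w = p + Qx + \bigl(\sigma + 2\ip{q}{x}\bigr)x - |x|^2 q, \label{eq:vw}
\end{gather}
where $a_0, c, \sigma \in \RR$, $b, p, q \in \RR^n$ and $Q \in \mathfrak{so}(n)$ are constant, $v > |w|$ on $U$, and
\begin{equation}\label{eq:convex}
2\ip{w}{\nabla f} + v^2|\nabla f|^2 - \ip{w}{\nabla f}^2 < 1 \qquad \text{on } U.
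\end{equation}
\end{theorem}

Our proof identifies $Q$, $q$ and $c$ with invariants of $F$ at the center of the chart. This refines the normalization $a_0 = 1$, $p = 0$ of \cite[Remark~4.4]{Feng}.

\begin{corollary}\label{cor:reduced}
Let $F$ be as in Theorem~\ref{thm:main}, of scalar flag curvature, and let $x_0 \in M$.
\begin{enumerate}
\item[\textup{(i)}] The chart can be centered at $x_0$ and chosen so that $f(0) = 0$ and
\begin{equation}\label{eq:reduced}
v = 1 + c|x|^2, \qquad w = Qx + 2\ip{q}{x}x - |x|^2 q.
\end{equation}
The germ of such a chart is unique up to composition with an element of $O(n)$.
\item[\textup{(ii)}] The metric $F_0$ has scalar flag curvature and isotropic $S$-curvature for the Busemann--Hausdorff volume \textup{(cf.\ \cite[Corollary~1.2]{Feng})}.
\end{enumerate}
\end{corollary}

Apart from basic facts about Finsler geodesics and Jacobi fields, the proof of Theorem~\ref{thm:main} uses only the Ricci and Bianchi identities, Cartan's theorem and the Poincar\'e lemma. Several intermediate statements are known, and we include short proofs of them. Lemma~\ref{lem:test} is a form of the projective invariance of scalar flag curvature, proved by Wilczynski's normalization of linear systems \cite{Wilczynski}. The quantity in Lemma~\ref{lem:magnetic} is Assenza's magnetic sectional curvature \cite{Assenza}; see also \cite[Lemma~2.3]{Feng}. Lemma~\ref{lem:algebraic} is the necessity part of the characterization in \cite{ShenCivi}, and its parity argument has a counterpart in \cite[Lemma~3.1]{Feng}. The corresponding equations and their integrability conditions have also been studied in Kaluza--Klein theory \cite{GJ, MP}. That $F_0$ has scalar flag curvature is due to Cheng and Shen \cite{ChengShen}. Finally, classifying a geometry by the value of a structure function at one point is Cartan's method, and Bryant's treatment of Bochner--K\"ahler metrics \cite{Bryant} is a close analogue. Our contribution is the observation that the models \eqref{eq:reduced} exhaust the initial values of the closed system \eqref{eq:system} below, so that the classification follows from uniqueness alone.

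Section~\ref{sec:prelim} gives a test for scalar flag curvature that serves for both directions of the theorem. Section~\ref{sec:rigidity} derives the closed system and the resulting uniqueness statement. Theorem~\ref{thm:main} is proved in Section~\ref{sec:normal}, and Corollary~\ref{cor:reduced} in Section~\ref{sec:isometries}.

\section{Preliminaries}\label{sec:prelim}

Let $\gamma$ be an oriented geodesic segment of a Finsler metric $F$, with any regular parametrization, and let $N = \gamma^*TM/\RR\dot\gamma$. A \emph{transverse Jacobi field} is the section of $N$ defined by the variation field of a smooth family of oriented geodesics through $\gamma$. Reparametrizing the members of the family adds a multiple of $\dot\gamma$ to the variation field, so this notion depends only on the oriented unparametrized geodesics.

In $F$-arclength, the Jacobi equation descends to $N$, and the transverse Jacobi fields are exactly the solutions of
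\begin{equation}\label{eq:jacobi}
\cD_F^2 J + R_F J = 0.
\end{equation}
Here $\cD_F$ is the usual covariant derivative along $\gamma$, and $R_F$ is the self-adjoint endomorphism of $N$ whose Rayleigh quotients are the flag curvatures with flagpole $\dot\gamma$ (see \cite{Shen}). Thus $F$ has scalar flag curvature if and only if $R_F$ is \emph{scalar}, meaning a function times $\Id$, along every geodesic.

\begin{lemma}\label{lem:test}
Suppose that, in some parametrization of $\gamma$, all transverse Jacobi fields satisfy
\begin{equation}\label{eq:test}
\cD^2 J + \mu\,\cD J + KJ = 0,
\end{equation}
where $\cD$ is a covariant derivative on $N$, $\mu$ is a function and $K$ is an endomorphism of $N$. Then $R_F$ is scalar along $\gamma$ if and only if $K$ is.
\end{lemma}

\begin{proof}
Passing to $F$-arclength preserves the form of \eqref{eq:test} and multiplies $K$ by a positive function. Replacing $\cD$ by $\cD + \mu/2$ then removes $\mu$ and adds a scalar to $K$. Now write $\cD = \cD_F + B$ and subtract \eqref{eq:jacobi}:
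\[
2B\,\cD_F J + (\cD_F B + B^2 + K - R_F)J = 0.
\]
At any point, $J$ and $\cD_F J$ can be prescribed freely. Hence $B = 0$ and $K = R_F$.
\end{proof}

Now let $F = \alpha + \beta$. Until the end of Section~\ref{sec:rigidity}, the symbols $\ip{\cdot}{\cdot}$, $|\cdot|$ and $\nabla$ refer to $a$. We put $R(X,Y) = [\nabla_X, \nabla_Y] - \nabla_{[X,Y]}$, write $\sec(X,Y) = \ip{R(X,Y)Y}{X}$ for orthonormal $X, Y$, and define skew endomorphisms $A$ and $X \wedge Y$ by
\[
\ip{AX}{Y} = \tfrac12\, d\beta(X,Y), \qquad (X \wedge Y)Z = \ip{Y}{Z}X - \ip{X}{Z}Y.
\]
For a curve with $a$-unit tangent $u$, the first variation of the $F$-length is $-\int \ip{\nabla_u u + 2Au}{J}$. The oriented geodesics of $F$ are therefore the solutions of $\nabla_u u = -2Au$.

\begin{lemma}\label{lem:magnetic}
If $F$ has scalar flag curvature and $u$ is a unit vector, then
\begin{equation}\label{eq:magnetic}
\sec(X,u) + |AX|^2 + 3\ip{Au}{X}^2 + 2\ip{(\nabla_X A)u}{X}
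\end{equation}
takes the same value for all unit vectors $X \perp u$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic of $F$ in the given direction. Take a family of geodesics through $\gamma$, denote its unit tangent field again by $u$, and parametrize it so that the variation field $J$ is orthogonal to $u$ along $\gamma$. On the parameter domain, $[u,J]$ is a multiple of $u$. Since $P := \nabla_J u$ is orthogonal to $u$, the factor along $\gamma$ is $\ip{\nabla_u J}{u} = 2\ip{J}{Au}$. Differentiating $\nabla_u u = -2Au$ in the direction $J$ thus gives
\[
\nabla_u P = \nabla_J \nabla_u u + \nabla_{[u,J]} u - R(J,u)u = -2AP - EJ,
\]
where $EX := R(X,u)u + 2(\nabla_X A)u + 4\ip{X}{Au}Au$.

Identify $N$ with $u^\perp$, let $\Pi$ be the orthogonal projection onto it, write a prime for $\Pi\nabla_u$, and put $B = \Pi A|_{u^\perp}$. Then $J' = P$, so $J'' + 2BJ' + \Pi EJ = 0$. This is \eqref{eq:test} with $\cD J = J' + BJ$, $\mu = 0$ and $K = \Pi E - B' - B^2$, so $K$ is scalar. Both $B$ and $B'$ are skew. For a unit vector $X \perp u$ we therefore have
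\[
\ip{KX}{X} = \ip{EX}{X} + |BX|^2 = \ip{EX}{X} + |AX|^2 - \ip{Au}{X}^2,
\]
which is \eqref{eq:magnetic}.
\end{proof}

\section{Characterization via invariants at one point}\label{sec:rigidity}

In this section, $F$ is a Randers metric of scalar flag curvature, $n \ge 3$, and $(e_i)$ denotes an orthonormal basis.

\begin{lemma}\label{lem:algebraic}
There are a unique smooth function $\lambda$ and a unique smooth vector field $\xi$ such that $\nabla_X A = X \wedge \xi$ for all $X$, and
\begin{equation}\label{eq:sec}
\sec(X,Y) = \lambda - |AX|^2 - |AY|^2 - 3\ip{AX}{Y}^2
\end{equation}
for all orthonormal $X, Y$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:magnetic} to $u$ and to $-u$, we see that the parts of \eqref{eq:magnetic} that are even and odd in $u$ are separately independent of $X$.

Add $|Au|^2$ to the even part. The result is symmetric in $u$ and $X$ but depends only on $u$, so it takes equal values at orthogonal unit vectors. As $n \ge 3$, any two unit vectors are orthogonal to a third. Hence the result is a function $\lambda$ of the base point, which proves \eqref{eq:sec}.

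Define $\xi$ by $(n-1)\ip{\xi}{Y} = \sum_i \ip{(\nabla_{e_i}A)Y}{e_i}$. Averaging the odd part over an orthonormal basis of $u^\perp$ gives $\ip{(\nabla_X A)u}{X} = \ip{\xi}{u}$. The tensor $T(X,Y,Z) = \ip{(\nabla_X A - X \wedge \xi)Y}{Z}$ is skew in $Y, Z$, and it now satisfies $T(X,Y,X) = 0$, so it is alternating. Its cyclic sum is $\frac12\, d(d\beta) = 0$. Hence $T = 0$. Uniqueness and smoothness are clear from the formulas.
\end{proof}

It follows from \eqref{eq:sec} that
\begin{equation}\label{eq:R}
R(X,Y) = \lambda\, X \wedge Y + A^2X \wedge Y + X \wedge A^2Y - AX \wedge AY + 2\ip{AX}{Y}A,
\end{equation}
because the right-hand side is an algebraic curvature tensor with these sectional curvatures. The next lemma takes the place of Schur's lemma.

\begin{lemma}\label{lem:schur}
The triple $(A, \xi, \lambda)$ satisfies
\begin{equation}\label{eq:system}
\nabla_X A = X \wedge \xi, \qquad \nabla_X \xi = (\lambda A + A^3)X, \qquad X(\lambda) = -2\ip{A\xi}{X}.
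\end{equation}
\end{lemma}

\begin{proof}
The first equation is in Lemma~\ref{lem:algebraic}. Put $C = \lambda A + A^3$. The Ricci identity for $A$, formula \eqref{eq:R} and the rule $[A, X \wedge Y] = AX \wedge Y + X \wedge AY$ give
\[
Y \wedge \nabla_X \xi - X \wedge \nabla_Y \xi = [R(X,Y), A] = Y \wedge CX - X \wedge CY.
\]
So $SX := \nabla_X \xi - CX$ satisfies $Y \wedge SX = X \wedge SY$. Setting $Y = e_i$, applying both sides to $e_i$ and summing, we get $(2-n)S = (\tr S)\Id$. Taking the trace gives $\tr S = 0$, and hence $S = 0$.

For the third equation, \eqref{eq:sec} and the first equation yield
\[
\Ric = \bigl((n-1)\lambda + \tr A^2\bigr)\Id + (n+1)A^2, \qquad \nabla \tr A^2 = -4A\xi, \qquad \Div A^2 = -nA\xi.
\]
The contracted Bianchi identity $2\Div \Ric = \nabla \tr \Ric$ then reads $(n-1)(n-2)(\nabla\lambda + 2A\xi) = 0$.
\end{proof}

We recall Cartan's theorem \cite[Chapter~8, Theorem~2.1]{doCarmo}. Let $I \colon T_{x_0}M \to T_{\tilde x_0}\tilde M$ be a linear isometry between tangent spaces of two Riemannian manifolds, and set $\varphi = \exp_{\tilde x_0} \circ\, I \circ \exp_{x_0}^{-1}$ on a small normal ball. Let $I_x \colon T_xM \to T_{\varphi(x)}\tilde M$ be obtained from $I$ by parallel transport along the radial geodesics to $x$ and $\varphi(x)$. \emph{If every $I_x$ carries $R$ to $\tilde R$, then $\varphi$ is an isometry onto its image.} In that case $d\varphi_x = I_x$, since isometries commute with parallel transport.

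\begin{proposition}\label{prop:unique}
Let $(M,F)$ and $(\tilde M, \tilde F)$ be Randers manifolds of scalar flag curvature and dimension $n \ge 3$. Suppose that a linear isometry $I \colon (T_{x_0}M, a) \to (T_{\tilde x_0}\tilde M, \tilde a)$ carries $(A, \xi, \lambda)$ at $x_0$ to $(\tilde A, \tilde\xi, \tilde\lambda)$ at $\tilde x_0$. Then $F = \varphi^*\tilde F + df$ near $x_0$, where $\varphi$ is a local diffeomorphism with $\varphi(x_0) = \tilde x_0$ and $f$ is smooth.
\end{proposition}

\begin{proof}
Take corresponding radial geodesics of $a$ and $\tilde a$, with parallel orthonormal frames matched initially by $I$. Their velocities have the same constant components. By \eqref{eq:system}, the components of the two triples solve the same ordinary differential equation with the same initial value. Hence every $I_x$ carries $(A, \xi, \lambda)$ to $(\tilde A, \tilde\xi, \tilde\lambda)$, and by \eqref{eq:R} it carries $R$ to $\tilde R$. Cartan's theorem gives $\varphi^*\tilde a = a$ and $\varphi^*\tilde A = A$. Thus $\beta - \varphi^*\tilde\beta$ is closed, and it is exact on the ball by the Poincar\'e lemma.
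\end{proof}

\section{Local normal form}\label{sec:normal}

From now on, $\ip{\cdot}{\cdot}$, $|\cdot|$, $\nabla$ and $\wedge$ are Euclidean. We check that the models have scalar flag curvature, and then read off their invariants.

\begin{lemma}\label{lem:models}
Let $v, w$ be as in \eqref{eq:vw}, with $v > |w|$ on $U$, and let $f \in C^\infty(U)$. Then $F = F_0 + df$ is a strongly convex Randers metric if and only if \eqref{eq:convex} holds. In that case it has scalar flag curvature.
\end{lemma}

\begin{proof}
\emph{Step 1: Convexity.}
Since $D > 0$, the function $F_0$ is of the form $\alpha + \beta$ and is positive for $y \ne 0$. By \eqref{eq:F0}, the set $\{F_0 = 1\}$ is the sphere $\{v\nu - w : |\nu| = 1\}$. Put $s = \ip{w}{\nabla f}$. The minimum of $F$ on this sphere is $1 - s - v|\nabla f|$, so strong convexity means $v|\nabla f| < 1 - s$. Condition \eqref{eq:convex} says that $v|\nabla f| < |1 - s|$. The two are equivalent because $s \le v|\nabla f|$.

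\emph{Step 2: Geodesics.}
The metrics $F$ and $F_0$ have the same oriented geodesics, since their length functionals differ by a boundary term. In $F_0$-arclength, these geodesics are given by Hamilton's equations for the dual norm $H(x,\zeta) = v|\zeta| - \ip{w}{\zeta}$. By \eqref{eq:vw}, the Hessian of $v$ is $2c\Id$ and the Jacobian of $w$ is $\rho\Id + \Omega$, where
\[
\rho = \sigma + 2\ip{q}{x}, \qquad \Omega = Q + 2\,x \wedge q \in \mathfrak{so}(n).
\]
Thus $\dot\zeta = -|\zeta|\nabla v + \rho\zeta - \Omega\zeta$, and in terms of $\nu = \zeta/|\zeta|$ the equations become
\begin{equation}\label{eq:hamilton}
\dot x = v\nu - w, \qquad \dot\nu + \Omega\nu = -\nabla v + \ip{\nabla v}{\nu}\nu.
\end{equation}

\emph{Step 3: Jacobi fields.}
Let $J$ and $P$ be the variations of $x$ and $\nu$ in a family of solutions. Then $P \perp \nu$, and linearizing \eqref{eq:hamilton} gives
\begin{align*}
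\dot J + \Omega J &= vP - \rho J + \ip{\nabla v}{J}\nu, \\
\dot P + \Omega P &\equiv \ip{\nabla v}{\nu}P - 2cJ - 2(J \wedge q)\nu \pmod{\RR\nu}.
\end{align*}
The first equation and \eqref{eq:hamilton} imply $\frac{d}{dt}\ip{J}{\nu} = \bigl(\ip{\nabla v}{\nu} - \rho\bigr)\ip{J}{\nu}$. Since $\ip{\dot x}{\nu} = v - \ip{w}{\nu} > 0$, we can shift the time origins in the family so that $J \perp \nu$ at one instant, and hence at all times. Identify $N$ with $\nu^\perp$, and let $\cD$ be $\frac{d}{dt} + \Omega$ followed by orthogonal projection onto $\nu^\perp$. The system becomes
\[
\cD J = vP - \rho J, \qquad \cD P = \ip{\nabla v}{\nu}P - 2\bigl(c + \ip{q}{\nu}\bigr)J.
\]
All four coefficients are scalars. Substituting $P = (\cD J + \rho J)/v$ gives an equation \eqref{eq:test} with $K$ scalar, and Lemma~\ref{lem:test} applies to $F$.
\end{proof}

\begin{lemma}\label{lem:values}
For the data \eqref{eq:reduced} and $n \ge 3$, the metric $F_0$ has $a_{ij} = \delta_{ij}$ and $(A, \xi, \lambda) = (Q, 2q, 4c)$ at the origin.
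\end{lemma}

\begin{proof}
Near the origin $v > |w|$, so the triple is defined by Lemma~\ref{lem:models} with $f = 0$. Since $D = 1 + 2c|x|^2 - |Qx|^2 + O(|x|^3)$, formula \eqref{eq:F0} gives
\[
a_{ij} = \bigl(1 - 2c|x|^2 + |Qx|^2\bigr)\delta_{ij} + (Qx)_i (Qx)_j + O(|x|^3), \qquad \beta_i = w_i + O(|x|^3).
\]
So the Christoffel symbols vanish at $0$, and $A = Q + 2\,x \wedge q + O(|x|^2)$. This shows that $A(0) = Q$ and $\xi(0) = 2q$. Also, at the origin,
\[
\sec(e_1, e_2) = \partial_1\partial_2 a_{12} - \tfrac12\partial_1^2 a_{22} - \tfrac12\partial_2^2 a_{11} = 4c - |Qe_1|^2 - |Qe_2|^2 - 3\ip{Qe_1}{e_2}^2.
\]
Comparison with \eqref{eq:sec} gives $\lambda(0) = 4c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A metric of the stated form has scalar flag curvature by Lemma~\ref{lem:models}. Conversely, let $F$ have scalar flag curvature and let $x_0 \in M$. Identify $T_{x_0}M$ with $\RR^n$ by an $a$-orthonormal basis, and let $F_0$ be the model \eqref{eq:reduced} with
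\[
Q = A(x_0), \qquad q = \tfrac12\,\xi(x_0), \qquad c = \tfrac14\,\lambda(x_0),
\]
on a neighborhood of $0$ where $v > |w|$. By Lemma~\ref{lem:values}, the invariants of $F_0$ at $0$ are those of $F$ at $x_0$. The map $\varphi$ of Proposition~\ref{prop:unique} is then a chart centered at $x_0$ in which $F = F_0 + df$. As $F$ is strongly convex, \eqref{eq:convex} holds by Lemma~\ref{lem:models}.
\end{proof}

\section{Local isometries and navigation data}\label{sec:isometries}

\begin{proof}[Proof of Corollary~\ref{cor:reduced}]
(i) The chart just constructed satisfies \eqref{eq:reduced}, and we may subtract a constant from $f$. Let $\psi$ be the transition map to a second such chart, with data $(\tilde Q, \tilde q, \tilde c)$. It fixes $0$, and it matches the coordinate expressions of $a$ and $\beta$, because $\alpha$ and $\beta$ are the even and odd parts of $F$. By Lemma~\ref{lem:values}, the map $L = d\psi_0$ is orthogonal and $(\tilde Q, \tilde q, \tilde c) = (LQL^{-1}, Lq, c)$. Hence $L^*\tilde F_0 = F_0$. Now $L$ and $\psi$ are Riemannian isometries with the same value and differential at $0$, so they agree near $0$.

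(ii) The first assertion is Lemma~\ref{lem:models} with $f = 0$. The unit sphere of $F_0$ is $\{|y + w| = v\}$, so its navigation data are the metric $h = v^{-2}|dx|^2$ and the wind $-w$. The Jacobian of $w$ is $\rho\Id + \Omega$ with $\Omega$ skew, so the wind is conformal for $h$. A Randers metric with conformal wind has isotropic $S$-curvature \cite{Xing, ChengShen}.
\end{proof}

\begin{example}
Let $n \ge 4$ be even, let $Q$ be the standard complex structure, and take $q = 0$ and $c = \frac14$. Then $(A, \xi, \lambda) = (Q, 0, 1)$ at the origin. This is a rest point of \eqref{eq:system}, since $Q + Q^3 = 0$. Hence $A$ is a parallel complex structure, and \eqref{eq:sec} becomes $\sec(X,Y) = -1 - 3\,a(AX,Y)^2$. So $a$ is complex hyperbolic with holomorphic sectional curvature $-4$, in agreement with the description of the Chen--Zhao metrics \cite{ChenZhao} in \cite[Example~6.2]{Feng}.
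\end{example}

\paragraph{Declaration of generative AI.} This paper was written by an AI system.

\end{document}
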